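\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ind}{\mathbf{1}}

\title[Network Statistics Estimable from Aggregated Relational Data]{Characterizing the Network Statistics Estimable from Aggregated Relational Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aggregated Relational Data (ARD) record how many contacts each respondent has in each of a few trait groups. Existing consistency results for ARD fit a model with conditionally independent links, which makes it hard to separate what the data reveal from what the model assumes. This paper gives a necessary and sufficient condition for consistent estimation in networks of bounded degree. It covers every statistic, every model, arbitrary dependence among links, and every choice of traits. A statistic can be estimated from $T$ rounds of ARD if and only if it is determined by the distribution of the subgraph that $2T$ waves of snowball sampling would reveal from a random seed. When this condition holds, the number of questions needed for a given accuracy does not grow with the population size $n$. When it fails, no survey succeeds with $n^c$ mutually exclusive traits or $c\log_2 n$ overlapping traits, for some $c>0$, although $O(\log n)$ overlapping traits reveal the entire network. We give a second characterization for traits that are equally common and unrelated to the network: they recover exactly the statistics determined by degrees and shared partners. In particular, $K$ such traits give an unbiased estimator of the clustering coefficient of any network, sparse or dense, with variance $O(1/K)$. We also characterize the statistics that can be estimated node by node.
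\end{abstract}

\maketitle

Mapping a social network requires asking people to name their contacts and then matching the names to a census. Aggregated Relational Data (ARD) avoid both steps, because a respondent reports only the number of contacts who have each of several traits. Such questions were first used to estimate the sizes of hidden populations \citep{killworth}. \citet{mz} connected them to latent space models, and \citet{breza20} showed that networks simulated from a model fitted to ARD can replace a network census in field experiments.

\citet{breza23} asked when and why this practice works. They treat three parametric models of dense networks and give sufficient conditions under which the fitted model recovers a statistic of the realized graph. They leave open sparse networks, dependent links, and whether other ways of collecting data can reach further statistics. Related work has enlarged the class of models. \citet{alidaee} estimate link probabilities of low effective rank. \citet{davison} recover communities in block models whose average degree is at least of order $\log n$, and introduce questions about friends of friends. \citet{tseng} gives an exact condition for estimating link probabilities in a dense model with two communities, and shows that the fluctuations of the counts can be informative when their means are not.

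All of these results assume that links are independent given node-level parameters. Social networks, however, are sparse and rich in triangles, and their links depend on one another. A researcher who reports a clustering coefficient from ARD would like to know whether the data or the model produced it. A researcher planning a survey would like to know whether better questions could recover a statistic that the usual questions miss.

We answer both questions for networks of bounded degree, in two steps. First, we study traits that are unrelated to the network. Their expected counts reveal only degrees, yet their fluctuations reveal the distribution of shared partners, and nothing more (Theorems~\ref{thm:cl} and~\ref{thm:random}). Second, we let the researcher choose any traits, in $T$ adaptive rounds. Our main result, Theorem~\ref{thm:main}, says that such a survey is worth exactly $2T$ waves of snowball sampling. The estimable statistics are the same whether the number of traits grows arbitrarily slowly or as a small power of the population size. A model helps if and only if it makes the statistic a function of what the snowball sample would show.

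Our estimators adapt known ideas. The first is a random sketch in the manner of \citet{ams}; \citet{bks} counted triangles by sketching an array indexed by triples, and \citet{kane} counted subgraphs with products of random variables attached to nodes. The second is color refinement started from random colors \citep[see][]{sato}. The link between estimating a graph parameter and its continuity in local statistics is familiar from graph limit theory \citep{bs,lovasz}. The main new work is the converse, which shows that no questionnaire does better.

\section*{Aggregated relational data and network profiles}

A network $g$ is a finite undirected graph in which each node $i$ has an \emph{attribute} $x_i$ from a fixed finite set $\X$. Attributes are observed characteristics, such as occupation, and may be related to the links in any way. We write $n=|g|$ for the number of nodes, $g_{ij}$ for the indicator of a link, $d_i$ for the degree of $i$, and $c_{ij}$ for the number of common neighbors, or \emph{shared partners}, of $i$ and $j$. Except in Theorem~\ref{thm:cl} and Corollary~\ref{cor:many}, all networks have degrees at most a fixed $D\ge2$.

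A \emph{$T$-round survey with $K$ traits} proceeds as follows. In each round the researcher gives every node a trait $t_i\in\{1,\dots,K\}$ and observes
\[
y_{ik}=\sum_j g_{ij}\ind\{t_j=k\}\qquad\text{for all } i \text{ and } k.
\]
The traits may depend on the attributes, on all earlier answers and on randomization, and the groups may have any sizes. Standard ARD is the case $T=1$ and $t_i=x_i$. Questions about $L$ overlapping traits can be answered from $2^L$ mutually exclusive ones. The friends-of-friends questions of \citet{davison} can be answered from two rounds. Throughout, $T$ is fixed.

Our conditions involve two summaries of a network. The \emph{$r$-view} $B_r(g,i)$ is the union of all paths of length at most $r$ that start at $i$, together with the attributes of their nodes and the root $i$. Its links are those with an endpoint within distance $r-1$ of $i$. This is what $r$ waves of snowball interviews reveal when the first wave interviews $i$ \citep[compare][]{goodman}. The \emph{snowball profile} $\mu_r(g)$ is the distribution of the isomorphism type of $B_r(g,i)$ for a uniformly random node $i$.

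Next let $\mathbf d_i$ and $\mathbf c_{ij}$ be the vectors that count neighbors and shared partners by attribute. The type of an ordered pair $(i,j)$ at distance at most two records $x_i,x_j,\mathbf d_i,\mathbf d_j,\mathbf c_{ij}$ and the distance, which may be zero. Equivalently, it is the isomorphism type of $B_1(g,i)\cup B_1(g,j)$ with its two roots. The \emph{shared-partner profile} $\nu(g)$ lists the number of pairs of each type, divided by $n$. Both profiles are vectors whose dimension does not depend on $n$.

A \emph{model} $\M$ is any nonempty set of networks, taken up to isomorphism, for example the typical realizations of a formation process. The \emph{unrestricted model} contains all networks. A \emph{statistic} $S$ is any real function on $\M$. We write $g\sqcup h$ for a disjoint union.

\begin{definition}\label{def:cons}
A family of surveys and estimators $\hat S$, one for each population size, is \emph{consistent for $S$ on $\M$} if $\hat S-S(g_m)\overset{p}{\to}0$ whenever it is applied to networks $g_m\sqcup h_m$, with nodes numbered in any order, such that $g_m\in\M$, $|g_m|\to\infty$ and $|h_m|/|g_m|\to0$.
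\end{definition}

The nodes of $h_m$ are a vanishing fraction of \emph{outsiders}. They rule out estimators that rely on exact arithmetic, such as the one that reports the parity of the number of links. Call $S$ \emph{stable} if $S(g_m\sqcup h_m)-S(g_m)\to0$ along all such sequences. For a stable statistic on the unrestricted model, Definition~\ref{def:cons} is ordinary uniform consistency.

\begin{definition}\label{def:det}
A profile $p$ \emph{determines $S$ on $\M$} if $S(g_m)-S(g_m')\to0$ whenever $g_m,g_m'\in\M$, $|g_m|\to\infty$, $|g_m'|/|g_m|\to1$ and $p(g_m)-p(g_m')\to0$.
\end{definition}

For example, every linear function of $p$ is determined by $p$ on every model.

\section*{Random traits}

Suppose that the nodes carry \emph{labels} $\ell_i$ that are independent, uniform on $\{1,\dots,K\}$, and independent of the network. Month of birth is an approximate example. First take the traits to be the labels. Then $E(y_{ik})=d_i/K$, so matching expected counts to observed counts recovers only degrees. We use products of counts instead.

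Let $w=\sum_i d_i(d_i-1)$, which is observed, and let $\cl(g)=w^{-1}\sum_{i,j,k}g_{ij}g_{jk}g_{ki}$ be the global clustering coefficient. Form the $K\times K\times K$ table
\[
A_{klm}=\sum_{i:\,\ell_i=k}y_{il}\,\big(y_{im}-\ind\{l=m\}\big).
\]
Obtain $\tilde A$ by subtracting the mean along each of the three axes in turn, and set
\[
\widehat{\cl}=\frac{K}{(K-1)\,w}\sum_{k,l,m}\tilde A_{klm}\tilde A_{lkm}-\frac1K .
\]

\begin{theorem}\label{thm:cl}
Let $g$ be any network with $w>0$, with no restriction on its size or degrees. For every $K\ge2$,
\[
E(\widehat{\cl})=\cl(g)\qquad\text{and}\qquad \mathrm{var}(\widehat{\cl})\le C/K,
\]
where $C$ is an absolute constant.
\end{theorem}

To see why, consider a triangle with labels $k,l,m$. One of its members contributes to $A_{klm}$ and another to $A_{lkm}$. An open path with the same labels contributes to at most one of these cells. The clustering coefficient is therefore close to the correlation between the table and its transpose.

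The same idea recovers much more, and it has an exact limit. In the \emph{random-trait survey} there is one round and the trait of node $i$ is the pair $(x_i,\ell_i)$.

\begin{theorem}\label{thm:random}
There is $c=c(D,\X)>0$ with the following property. Let $K_n\to\infty$ with $K_n\le n^c$, let $\M$ be any model and let $S$ be any statistic. The random-trait survey with $K_n$ labels admits a consistent estimator of $S$ on $\M$ if and only if $\nu$ determines $S$ on $\M$.
\end{theorem}

The theorem also holds if each node is surveyed independently with a fixed probability, as we note in its proof.

\section*{Designed traits}

We now let the researcher choose the traits freely and return for further rounds.

\begin{theorem}\label{thm:main}
There is $c=c(D,\X,T)>0$ with the following property. Let $K_n\to\infty$ with $K_n\le n^c$, let $\M$ be any model and let $S$ be any statistic. The following are equivalent.
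\begin{enumerate}
\item Some family of $T$-round surveys with at most $K_n$ traits admits a consistent estimator of $S$ on $\M$.
\item The snowball profile $\mu_{2T}$ determines $S$ on $\M$.
\end{enumerate}
\end{theorem}

The number $2T$ arises as follows. Give one person a trait of her own. After $T$ rounds we can recognize everyone within distance $T$ of her, and each of these people has described the network for a further distance $T$. Random labels let us fit their descriptions together.

The converse must exclude everything else that could be learned from the answers. Common traits produce counts with nearly Gaussian fluctuations, rare traits produce nearly Poisson coincidences, and a survey can use every scale in between. We treat all scales together. As in \citet{lecam}, we regard the distribution of the data as a convolution operator. We restrict it to a space of smooth sequences and expand its logarithm over clusters of overlapping neighborhoods. The clusters whose members have no node in common are negligible. The other clusters can all be seen in the $2T$-view of a single node.

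A consequence is that no statistic has an intermediate cost.

\begin{corollary}\label{cor:gap}
Let $S$ be a stable statistic on the unrestricted model, and consider $T$-round surveys with $L_n$ possibly overlapping traits per round. Either $S$ can be consistently estimated whenever $L_n\to\infty$, or it cannot be consistently estimated with $L_n\le c\log_2n$. A single round with $L_n>2D\log_2(n+1)$ suitable traits reveals every link.
\end{corollary}

In words, a statistic that fails the condition of Theorem~\ref{thm:main} requires, up to a constant factor, as many questions as the whole network.

\section*{A complete taxonomy of graph statistics}

We now apply these results to statistics used in applied work, first in one network and then across many.

\subsection*{Single large network}

A link is \emph{supported} if its endpoints have a shared partner \citep{jackson}. The edgewise and dyadwise shared-partner counts are the numbers of links and of pairs that have a given positive number of shared partners. They are the terms through which exponential random graph models usually express dependence \citep{snijders,hunter}. The diffusion centrality of $i$ with horizon $s$ is $\sum_{r=1}^s q^r\sum_j(g^r)_{ij}$, for a fixed $q>0$ \citep{banerjee}.

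\begin{corollary}\label{cor:tax}
Consider the unrestricted model, with $K_n$ as in Theorems~\ref{thm:random} and~\ref{thm:main}, and divide all counts by $n$.
\begin{enumerate}
\item Random traits consistently estimate the average local clustering coefficient, the number of supported links, the shared-partner counts, and the number of links between nodes of given degrees.
\item If $D\ge6$, the number of cliques of size four can be consistently estimated with one round of designed traits, but not with random traits.
\item The number of cycles of length $s$, and the average diffusion centrality with horizon $s$, can each be consistently estimated in $T$ rounds if and only if $s\le4T$. Random traits suffice for $s\le4$.
\item The number of components and the size of the largest component cannot be consistently estimated in any fixed number of rounds.
\end{enumerate}
\end{corollary}

All of these statistics are stable, so consistency here has its ordinary meaning.

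Researchers often want a value for each node as well. A \emph{node statistic} $S_i(g)$ is a function of the isomorphism type of the component of $i$, rooted at $i$. Estimators $\hat S_1,\dots,\hat S_n$ are \emph{consistent node by node} if, for every $\epsilon>0$, the expected fraction of nodes with $|\hat S_i-S_i(g)|>\epsilon$ tends to zero uniformly over networks with $n$ nodes.

\begin{theorem}\label{thm:node}
Let $K_n$ be as in Theorem~\ref{thm:main}. A node statistic can be estimated consistently node by node, from $T$-round surveys with at most $K_n$ traits, if and only if it is a function of the isomorphism type of $B_T(g,i)$.
\end{theorem}

Thus one round gives the clustering of the network, but two are needed for the clustering of each node. The diffusion centrality of each node takes as many rounds as its horizon. No fixed number of rounds gives eigenvector centrality, scaled to have maximum one in each component. Any guarantee for such quantities from a single round must therefore come from a model.

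\subsection*{Many independent networks}

Because the estimator in Theorem~\ref{thm:cl} is unbiased, regressions across networks need neither large networks nor many traits. Let $(g_r,O_r,Z_r)$, $r=1,\dots,R$, be independent and identically distributed triples of a network, an outcome and a treatment. Suppose that $w>0$ in each network and that $O_r$, $Z_r$ and $\cl(g_r)$ have finite positive variances. Give each node two independent random labels with $K=2$, which makes four traits, and let $\widehat\cl_r$ and $\widehat\cl{}'_r$ be the two resulting estimates.

\begin{corollary}\label{cor:many}
As $R\to\infty$, the sample covariances satisfy
\[
\frac{\widehat{\mathrm{cov}}(O,\widehat\cl)}{\widehat{\mathrm{cov}}(\widehat\cl,\widehat\cl{}')}\overset{p}{\to}\frac{\mathrm{cov}\{O,\cl(g)\}}{\mathrm{var}\{\cl(g)\}},
\qquad
\frac{\widehat{\mathrm{cov}}(\widehat\cl,Z)}{\widehat{\mathrm{var}}(Z)}\overset{p}{\to}\frac{\mathrm{cov}\{\cl(g),Z\}}{\mathrm{var}(Z)} .
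\]
\end{corollary}

The limits are the two regression slopes that complete network data would deliver.

\section*{Discussion}

ARD contain more information than their expected values suggest. Clustering, support and shared partners can be measured with no model of link formation. The information also ends at a definite place, and in networks of bounded degree Theorems~\ref{thm:random}--\ref{thm:node} locate that place for every statistic. To reach further, a researcher must add rounds, ask on the order of $\log n$ questions, or adopt a model that ties the statistic to the profile.

Several questions remain. First, the characterizations assume bounded degrees and a fixed set of attributes. The impossibility results apply to any larger class of networks, but we do not have an exact condition for heavy-tailed degrees. Second, our exponent $c$ is small and our constants grow quickly with $D$ and $T$. Apart from Theorem~\ref{thm:cl} and Corollary~\ref{cor:many}, the results describe large populations and give little numerical guidance for a village. Third, we assume accurate answers, and designed traits require respondents to recognize their contacts on a list. It would be useful to know how much of the taxonomy survives reporting error.

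\section*{Supplementary Material}

\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thesection}{S.\arabic{section}}

Sections~\ref{sec:random} and~\ref{sec:design} construct the estimators. Section~\ref{sec:key} contains the main step of the converse, which compares two networks whose nodes carry independent labels. Section~\ref{sec:sim} reduces an arbitrary survey to independent labels, and Section~\ref{sec:nec} completes the proofs of Theorems~\ref{thm:random} and~\ref{thm:main}. Section~\ref{sec:tax} proves Theorem~\ref{thm:node} and the corollaries. Unless we say otherwise, $C$ denotes a constant that depends only on $D$, $\X$ and $T$, and its value may differ between appearances.

\section{Consistency with Random Traits (Theorems~\ref{thm:cl} and~\ref{thm:random})}\label{sec:random}

Let $\kappa=1/(K-1)$ and $\xi_j=(1+\kappa)^{1/2}(e_{\ell_j}-K^{-1}\ind)\in\mathbb R^K$. The $\xi_j$ are independent unit vectors with mean zero. The matrix $E(\xi_j\xi_j^\top)$ is $\kappa$ times a projection of rank $K-1$, and $E|\langle\xi_j,\xi_{j'}\rangle|=2/K$ for $j\ne j'$. An \emph{array} of order $r$ is a real function $U$ on $r$-tuples $J=(j_1,\dots,j_r)$ of distinct nodes. Its \emph{sketch} is $\hat U=\sum_JU(J)\,\xi_{j_1}\otimes\dots\otimes\xi_{j_r}$. Norms and inner products in this section are Euclidean.

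\begin{lemma}\label{lem:sketch}
For arrays $U,V$ of order $r$, we have $E(\langle\hat U,\hat V\rangle-\langle U,V\rangle)^2\le C_r\|U\|^2\|V\|^2/K$, where $C_r$ depends only on $r$.
\end{lemma}

\begin{proof}
The difference equals $\sum_{J\ne J'}U(J)V(J')\prod_s\langle\xi_{j_s},\xi_{j_s'}\rangle$. Expand its square as a sum over four tuples $J\ne J'$ and $L\ne L'$. A term has mean zero if some node occurs in exactly one of the tuples. In every term, one inner product involves two different nodes and the others are at most one in absolute value. The product of inner products therefore has mean at most $2/K$ in absolute value.

Now fix the pattern of equalities among the $4r$ entries, with every node in at least two tuples. The sum of $|U(J)V(J')U(L)V(L')|$ over this pattern is at most $\|U\|^2\|V\|^2$. To see this, sum over one node at a time. If the node occurs in $k\ge2$ factors, H\"older's inequality and $\|\cdot\|_k\le\|\cdot\|_2$ replace each of these factors by its Euclidean norm in that coordinate. The number of patterns depends only on $r$.
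\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cl}]
Define the arrays $W(i,j,k)=g_{ij}g_{ik}$ and $W'(i,j,k)=W(j,i,k)$, so that $\|W\|^2=\|W'\|^2=w$. Then $\hat W=(1+\kappa)^{3/2}\tilde A$, and $\hat W'$ is $\hat W$ with its first two axes exchanged. With $Q=\langle\hat W,\hat W'\rangle$,
\[
\widehat\cl=\frac{Q}{(1+\kappa)^2w}-\frac{\kappa}{1+\kappa}.
\]
Lemma~\ref{lem:sketch} gives $\mathrm{var}(Q)\le C_3w^2/K$, which proves the variance bound.

In $E(Q)$, a pair $(J,J')$ contributes only if $J'$ is a permutation of $J$. A cycle of length $s$ in that permutation contributes the factor $\mathrm{tr}[\{E(\xi_1\xi_1^\top)\}^s]=\kappa^{s-1}$. Fix $J$ with $W(J)=1$. One transposition and one three-cycle move $j_1$ to the second position, and for these $W'(J')=1$. The other four permutations have total weight $1+2\kappa+\kappa^2$, and for these $W'(J')$ indicates that $J$ is a triangle. Hence $E(Q)=w(\kappa+\kappa^2)+w\,\cl(g)(1+\kappa)^2$, and $\widehat\cl$ is unbiased.
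\end{proof}

\begin{lemma}\label{lem:nu}
The random-trait survey admits an estimator with $E\|\hat\nu-\nu(g)\|^2\le C/K$ for every network $g$.
\end{lemma}

\begin{proof}
The class $\omega_i=(x_i,\mathbf d_i)$ of each node is observed, and this gives the counts of pairs at distance zero. For a class $\omega$ and attributes $\alpha=(\alpha_1,\dots,\alpha_r)$ with $r\le D$, define the arrays
\begin{align*}
U_{\omega,\alpha}(j_1,\dots,j_r)&=\sum_{i:\,\omega_i=\omega}\ \prod_{s=1}^rg_{ij_s}\ind\{x_{j_s}=\alpha_s\}&&(r\ge1),\\
V_{\omega,\alpha}(i,j,j_1,\dots,j_r)&=\ind\{\omega_i=\omega\}\,g_{ij}\prod_{s=1}^rg_{ij_s}\ind\{x_{j_s}=\alpha_s\}&&(r\ge0).
\end{align*}
Let $V'_{\omega,\alpha}$ be $V_{\omega,\alpha}$ with its first two arguments exchanged. The contribution of respondent $i$ to each sketch depends only on her own trait and the multiset of her neighbors' traits, so the sketches are observed. Each array has squared norm at most $Cn$.

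Let $r_x$ be the number of entries of $\alpha$ equal to $x$, and let $(\mathbf c)_{\mathbf r}=\prod_xc_x(c_x-1)\cdots(c_x-r_x+1)$. Then
\[
\langle U_{\omega,\alpha},U_{\omega',\alpha}\rangle=\sum_{\omega_i=\omega,\ \omega_j=\omega'}(\mathbf c_{ij})_{\mathbf r},
\qquad
\langle V_{\omega,\alpha},V'_{\omega',\alpha}\rangle=\sum_{\omega_i=\omega,\ \omega_j=\omega'}g_{ij}\,(\mathbf c_{ij})_{\mathbf r},
\]
where $\mathbf c_{ii}=\mathbf d_i$. By Lemma~\ref{lem:sketch}, we can estimate each sum, divided by $n$, with mean squared error at most $C/K$. Index the matrix $\{(\mathbf c)_{\mathbf r}\}$ by nonnegative integer vectors with total at most $D$. It is triangular with nonzero diagonal, and remains so when the index $\mathbf 0$ is removed. Inverting it, the first family of sums gives the number of pairs with each $(\omega,\omega',\mathbf c)$ for $\mathbf c\ne\mathbf 0$. The second gives the number of linked pairs with each $(\omega,\omega',\mathbf c)$. The counts at distance two follow by subtraction.
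\end{proof}

\begin{lemma}\label{lem:plug}
Let $p$ be $\nu$ or $\mu_r$. Suppose that $\hat p-p(g)\overset{p}{\to}0$ uniformly over networks with $n$ nodes, and that $p$ determines $S$ on $\M$. Then $S$ has a consistent estimator on $\M$.
\end{lemma}

\begin{proof}
Let $\hat g\in\M$ minimize $\|p(\hat g)-\hat p\|+\big||\hat g|/n-1\big|$, and set $\hat S=S(\hat g)$. When the survey is applied to $g_m\sqcup h_m$, the criterion is $o_P(1)$ at $g_m$, and hence also at $\hat g$. Thus $p(\hat g)-p(g_m)\overset{p}{\to}0$ and $|\hat g|/|g_m|\overset{p}{\to}1$. Definition~\ref{def:det}, applied along almost surely convergent subsequences, gives $S(\hat g)-S(g_m)\overset{p}{\to}0$.
\end{proof}

Lemmas~\ref{lem:nu} and~\ref{lem:plug} prove sufficiency in Theorem~\ref{thm:random}. If nodes are surveyed independently with a fixed probability, restrict $i$ to respondents in both arrays. The proof of Lemma~\ref{lem:nu} then estimates the number of pairs of respondents of each type. Divided by $n$ and by the inclusion probability of a pair, these numbers have mean $\nu(g)$ and variance $O(1/n)$, because degrees are bounded. So sufficiency still holds, and necessity is inherited from the full survey.

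\section{Consistency with Designed Traits (Theorem~\ref{thm:main})}\label{sec:design}

\begin{proof}[Proof that (2) implies (1) in Theorem~\ref{thm:main}]
Fix an integer $k$. Draw seeds $u_1,\dots,u_k$ independently and uniformly from the nodes, and give each node an independent uniform label in $\{1,\dots,k\}$. The \emph{tag} of node $i$ consists of its attribute, its label and the set $\{j:u_j=i\}$. In the first round the traits are the tags. In each later round, the trait of a node is the pair formed by its previous trait and its previous answers. The number of possible traits depends only on $k$, $D$, $\X$ and $T$. By induction, the trait and answers of $i$ in round $s$ determine the set of tag sequences along walks of length at most $s$ from $i$.

Fix a seed $u$. After round $T$ we know which nodes are within distance $T$ of $u$, since these are the nodes whose walks contain its tag. The walks of length at most $T$ from these nodes cover exactly the links with an endpoint within distance $2T-1$ of $u$. If the labels in $B_{2T}(g,u)$ are distinct, the tag sequences of these walks therefore determine $B_{2T}(g,u)$ up to isomorphism. The labels fail to be distinct with probability at most $C/k$, and in that case the output may be arbitrary.

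The empirical distribution $\hat\mu$ of the $k$ reconstructed views thus satisfies $E\|\hat\mu-\mu_{2T}(g)\|\le Ck^{-1/2}$ for every $g$. Let $k\to\infty$ so slowly that at most $K_n$ traits are used, and apply Lemma~\ref{lem:plug}.
\end{proof}

\section{Indistinguishability of Networks with the Same Profile}\label{sec:key}

In this section the nodes carry independent labels with a common distribution $\pi$, which need not be uniform. Let $H(g)$ be the vector that counts the nodes of $g$ by the isomorphism type of their labeled $T$-view. Put $b=(D+1)^T$, which bounds the size of a $T$-view, and set
\[
c_0=\frac{1}{4b(b+1)},\qquad \lambda=\frac{n}{\log n}.
\]
Let $\N$ be the random network that contains, for each isomorphism type of connected network with at most $b$ nodes, an independent Poisson$(\lambda)$ number of disjoint copies.

\begin{proposition}\label{prop:key}
Let $g$ and $g'$ have $n$ nodes, and let $\pi$ be supported on at most $n^{c_0}$ labels. Suppose that either
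\begin{enumerate}
\item[(i)] $\mu_{2T}(g)=\mu_{2T}(g')$, or
\item[(ii)] $T=1$, $\pi$ is uniform and $\nu(g)=\nu(g')$.
\end{enumerate}
Then the total variation distance between $H(g\sqcup\N)$ and $H(g'\sqcup\N)$ is at most $C/\log n$.
\end{proposition}

Discrete normal approximations for locally dependent sums \citep{bx} are the closest earlier tool, but they do not cover rare labels. We use a cluster expansion instead; see \citet{zhang} for its use with dependency graphs in a scalar setting. We need two published results.

\begin{lemma}[\citealp{finner}]\label{lem:finner}
Let $F_1,\dots,F_r$ be nonnegative functions of independent random variables, and suppose that each variable enters at most $k$ of the functions. Then $E\prod_sF_s\le\prod_s(EF_s^k)^{1/k}$.
\end{lemma}

For the second, take a finite set of objects called \emph{polymers}, with positive sizes $|\gamma|$ and a reflexive, symmetric relation of \emph{overlap}. Given commuting weights $\zeta(\gamma)$, let $\Xi$ be the sum of $\prod_{\gamma\in\Gamma}\zeta(\gamma)$ over all sets $\Gamma$ of pairwise non-overlapping polymers.

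\begin{lemma}[\citealp{kp}; Proposition 5.3 and Theorem 5.4 of \citealp{fv}]\label{lem:kp}
There are real coefficients $\varphi_k$ such that, as formal power series,
\begin{equation}\label{eq:cluster}
\Xi=\exp\Big\{\sum_{k\ge1}\sum_{\gamma_1,\dots,\gamma_k}\varphi_k(\gamma_1,\dots,\gamma_k)\prod_{j=1}^k\zeta(\gamma_j)\Big\}.
\end{equation}
Here $\varphi_1=1$, and $\varphi_2$ equals $-1/2$ on overlapping pairs and zero otherwise. If nonnegative numbers $\bar\zeta(\gamma)$ satisfy $\sum_{\gamma\text{ overlapping }\gamma'}\bar\zeta(\gamma)e^{|\gamma|}\le|\gamma'|$ for every $\gamma'$, then
\[
\sum_{k\ge1}\sum_{\gamma_1,\dots,\gamma_k}|\varphi_k(\gamma_1,\dots,\gamma_k)|\prod_{j=1}^k\bar\zeta(\gamma_j)\le\sum_\gamma\bar\zeta(\gamma)e^{|\gamma|}.
\]
\end{lemma}

By absolute convergence, \eqref{eq:cluster} then holds for weights in any commutative Banach algebra with $\|\zeta(\gamma)\|\le\bar\zeta(\gamma)$.

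\begin{proof}[Proof of Proposition~\ref{prop:key}]
We may assume that $n$ is large. Let $\Sigma$ be the set of isomorphism types of labeled connected networks with at most $b$ nodes and labels in the support of $\pi$. For $\sigma\in\Sigma$, let $q_\sigma>0$ be the probability that labeling the underlying network of $\sigma$ produces the type $\sigma$. Choose $M=Cn^{c_0b}$ so that $|\Sigma|\le M$ and, in case (ii), $1/q_\sigma\le M$ for every $\sigma$.

\medskip
\emph{Step 1: Reduction to a sum with independent Poisson noise.}
For a labeled network $f$ whose components have at most $b$ nodes, let $[f]\in\Z^\Sigma$ count its components by type. Since $H$ is additive over components, $H(f)=\Psi[f]$ for a fixed linear map $\Psi$. The vector $P=[\N]$ has independent Poisson$(\lambda q_\sigma)$ coordinates.

A \emph{piece} is a subgraph $a$ of $g$, not necessarily induced, such that $B_T(a,i)=a$ for some node $i$ of $a$. Single nodes are pieces. Every piece is connected and has at most $b$ nodes, and every node lies in at most $C$ pieces. Writing $V(a)$ and $\mathcal E(a)$ for the nodes and links of $a$, define
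\[
v(a)=\sum_{I\subseteq \mathcal E(a)}(-1)^{|\mathcal E(a)\setminus I|}\,\big[(V(a),I)\big],\qquad X_g=\sum_av(a).
\]
We claim that $H(g)=\Psi X_g$. For a set $I$ of links of $g$, let $\psi_i(I)$ be the unit vector that indicates the type of the labeled $T$-view of $i$ when only the links in $I$ are present. By M\"obius inversion,
\[
H(g)=\sum_i\sum_{J\subseteq \mathcal E(g)}\tilde\psi_i(J),\qquad \tilde\psi_i(J)=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\psi_i(I).
\]
Suppose that some link of $J$ lies on no path in $J$ of length at most $T$ from $i$. Adding or removing that link does not change $\psi_i(I)$ for any $I\subseteq J$, so $\tilde\psi_i(J)=0$. A nonempty $J$ therefore contributes only if $J=\mathcal E(a)$ for a piece $a$ and $i\in V(a)$. Its total contribution is $\sum_{i\in V(a)}\tilde\psi_i(\mathcal E(a))=\Psi v(a)$. The empty set contributes $\Psi v(a)$ for each one-node piece. This proves the claim.

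Hence $H(g\sqcup\N)=\Psi(X_g+P)$, where $P$ is independent of $X_g$. It suffices to compare the distributions of $X_g+P$ and $X_{g'}+P$.

\medskip
\emph{Step 2: A space on which shifts are close to the identity.}
Fix a smooth even function $\chi$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$. For $\tau\ge1$, let $k_\tau$ be the sequence on $\Z$ whose Fourier transform on $[-\pi,\pi]$ is $\chi(\tau\theta)$. Then $k_\tau(j)=\tau^{-1}\check\chi(j/\tau)$, where the inverse Fourier transform $\check\chi$ is a Schwartz function. Consequently
\begin{equation}\label{eq:kernel}
\sum_jk_\tau(j)=1,\qquad\sum_j|j\,k_\tau(j)|\le C\tau,\qquad\sum_j|k_\tau(j+1)-k_\tau(j)|\le C/\tau .
\end{equation}
Put $\tau_\sigma=(\lambda q_\sigma)^{1/2}/(M\log n)$, and call $\sigma$ \emph{common} if $\tau_\sigma\ge1$. Let $\mathcal B$ consist of the $\phi\in\ell^1(\Z^\Sigma)$ whose Fourier transform vanishes whenever $|\theta_\sigma|>1/\tau_\sigma$ for some common $\sigma$. This is a closed, shift-invariant subspace.

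Let $\phi_P$ be the mass function of $P$. Convolving it with $k_{2\tau_\sigma}$ in each common coordinate gives an element $\tilde\phi_P$ of $\mathcal B$. A Poisson mass function with mean $m$ is unimodal with maximum at most $Cm^{-1/2}$, so a unit shift changes it by at most $Cm^{-1/2}$ in $\ell^1$. By \eqref{eq:kernel}, the convolution changes each factor of $\phi_P$ by at most $C\tau_\sigma(\lambda q_\sigma)^{-1/2}=C/(M\log n)$. There are at most $M$ factors, so
\begin{equation}\label{eq:approx}
\|\tilde\phi_P-\phi_P\|_1\le\{1+C/(M\log n)\}^M-1\le C/\log n .
\end{equation}

For $v\in\Z^\Sigma$, let $z^v$ be the shift by $v$, acting on $\mathcal B$. The shifts are isometries, and they generate a commutative Banach algebra under the operator norm. This algebra is the same for $g$ and $g'$. If $\sigma$ is common, convolution with $k_{\tau_\sigma}$ in coordinate $\sigma$ fixes every element of $\mathcal B$. The last bound in \eqref{eq:kernel} then gives $\|z^{e_\sigma}-1\|\le C/\tau_\sigma$. The same bound is trivial when $\tau_\sigma<1$.

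For a piece $a$, set $\Delta_a=z^{v(a)}-1$ and $F_a=\|\Delta_a\|\le2$. These depend only on the labels in $a$. The vector $v(a)$ is a signed sum of at most $C$ unit vectors $e_{\sigma(a')}$, where $a'$ is a connected subgraph of $a$ and $\sigma(a')$ is its labeled type. Therefore
\[
F_a^2\le\frac{CM^2\log^2n}{\lambda}\sum_{a'}\frac1{q_{\sigma(a')}}.
\]
Each possible value $\sigma$ of $\sigma(a')$ has probability $q_\sigma$, so $E\{1/q_{\sigma(a')}\}\le M$. We conclude that, whatever the distribution $\pi$,
\begin{equation}\label{eq:rho}
E(F_a^2)\le\rho:=\frac{CM^3\log^3n}{n}.
\end{equation}
In case (ii), $F_a^2\le\rho$ holds for every labeling. The choice of $c_0$ gives
\begin{equation}\label{eq:small}
n\rho^{3/2}\le n\rho^{1+1/b}\le Cn^{-1/(4b)}\log^6n .
\end{equation}

\medskip
\emph{Step 3: The cluster expansion.}
Convolution with the distribution of $X_g$ is the operator
\[
\Xi_g=E(z^{X_g})=E\prod_a(1+\Delta_a),
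\]
and $\|\Xi_g\|\le1$. Say that two pieces overlap if they share a node. A polymer is a nonempty set of pieces that is connected under overlap, its size is its number of pieces, and two polymers overlap if they share a node. Expand the product and split each set of pieces into its connected parts. Different parts depend on disjoint sets of labels. Hence $\Xi_g$ is the sum $\Xi$ of Lemma~\ref{lem:kp}, with weights $\zeta(\gamma)=E\prod_{a\in\gamma}\Delta_a$.

We have $\|\zeta(\gamma)\|\le E\prod_{a\in\gamma}F_a$. By \eqref{eq:rho} and the Cauchy--Schwarz inequality, this is at most $\rho^{1/2}$ if $|\gamma|=1$ and at most $2^{|\gamma|}\rho$ if $|\gamma|\ge2$. Let $d_*\le C$ bound the number of pieces that overlap a given piece, itself included. A polymer of size $s$ contains at least $s/d_*$ disjoint pieces, so also $\|\zeta(\gamma)\|\le2^s\rho^{s/(2d_*)}$. At most $(ed_*)^s$ polymers of size $s$ contain a given piece $a$. Summing a geometric series gives the first of the following bounds, and adding the boundedly many smaller polymers gives the second:
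\begin{equation}\label{eq:poly}
\sum_{\gamma\ni a,\ |\gamma|\ge3d_*}e^{|\gamma|}\|\zeta(\gamma)\|\le C\rho^{3/2},\qquad
\sum_{\gamma\ni a,\ |\gamma|\ge2}e^{|\gamma|}\|\zeta(\gamma)\|\le C\rho .
\end{equation}

For a small constant $\delta>0$, put $\bar\zeta(\gamma)=(\delta\rho^{-1/2})^{\min(|\gamma|,2)}\|\zeta(\gamma)\|$, and note that $\delta\rho^{-1/2}\ge1$ for large $n$. By \eqref{eq:poly},
\[
\sum_{\gamma\ni a}\bar\zeta(\gamma)e^{|\gamma|}\le e\delta+C\delta^2\le1/d_* .
\]
A polymer that overlaps $\gamma'$ contains one of at most $d_*|\gamma'|$ pieces, so the hypothesis of Lemma~\ref{lem:kp} holds. There are at most $Cn$ pieces, so the bound in its conclusion is at most $Cn$. It follows that the terms of the series in \eqref{eq:cluster} with $\sum_j\min(|\gamma_j|,2)\ge3$ have total norm at most $Cn(\delta\rho^{-1/2})^{-3}\le Cn\rho^{3/2}$. The remaining terms come from single polymers and from pairs of single pieces. Thus
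\begin{equation}\label{eq:log}
\Xi_g=\exp\Big\{\sum_\gamma\zeta(\gamma)-\frac12\sum_{a,a'\text{ overlapping}}\zeta(a)\zeta(a')+R\Big\},\qquad\|R\|\le Cn\rho^{3/2},
\end{equation}
where the second sum is over ordered pairs and includes $a=a'$.

\medskip
\emph{Step 4: Only polymers with a common node matter.}
Consider case (i). Suppose that the pieces of a polymer $\gamma$ have no node in common, which forces $|\gamma|\ge3$. Choose one piece of $\gamma$ and, for each of its nodes, a piece of $\gamma$ that omits that node. Adding another piece if necessary, we obtain $r$ distinct pieces with no common node, where $3\le r\le b+1$. Each label enters at most $r-1$ of them. Since $E(F_a^{r-1})\le2^{r-3}\rho$, Lemma~\ref{lem:finner} gives
\[
\|\zeta(\gamma)\|\le2^{|\gamma|}\,(2^{r-3}\rho)^{r/(r-1)}\le C\,2^{|\gamma|}\rho^{1+1/b}.
\]
There are at most $Cn$ polymers of size less than $3d_*$, and \eqref{eq:poly} bounds the larger ones. So the polymers with no common node contribute at most $Cn\rho^{1+1/b}$ in norm to \eqref{eq:log}.

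Let $\bigcap\gamma$ be the set of nodes common to all pieces of $\gamma$. The rest of the two sums in \eqref{eq:log} equals
\[
G_g=\sum_{u\in V(g)}\bigg\{\sum_{\gamma:\,u\in\bigcap\gamma}\frac{\zeta(\gamma)}{|\bigcap\gamma|}-\frac12\sum_{a,a'\ni u}\frac{\zeta(a)\zeta(a')}{|V(a)\cap V(a')|}\bigg\}.
\]
Take a piece $a=B_T(a,i)$ that contains $u$. Then $u$ is within distance $T$ of $i$, and each link of $a$ has an endpoint within distance $T-1$ of $i$. Hence $a\subseteq B_{2T}(g,u)$. Whether a subgraph is a piece depends only on that subgraph, and $\zeta$ is invariant under isomorphism. The term for $u$ is therefore a function of the isomorphism type of $B_{2T}(g,u)$, and so $G_g=G_{g'}$.

In case (ii), $F_a\le\rho^{1/2}$ always. Together with \eqref{eq:poly}, this shows that all polymers of size at least three contribute at most $Cn\rho^{3/2}$. Let $G_g$ be the rest of the two sums in \eqref{eq:log}. It is a sum over ordered pairs $(a,a')$ of overlapping pieces, and each term depends only on the isomorphism type of the pair. Because $T=1$, every piece is a star. Divide each term equally among the choices of a center $i$ of $a$ and a center $j$ of $a'$; only a single link has two centers. The nodes $i$ and $j$ are at distance at most two, and the total assigned to $(i,j)$ is a function of the type of $B_1(g,i)\cup B_1(g,j)$ with its two roots. Again $G_g=G_{g'}$.

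\medskip
\emph{Step 5: Conclusion.}
In both cases $\Xi_g=\exp(G+R_g)$ and $\Xi_{g'}=\exp(G+R_{g'})$, with the same $G$ and with $\|R_g\|+\|R_{g'}\|\le Cn\rho^{1+1/b}$. The term $G$ may be large, but it cancels:
\[
\|\Xi_g-\Xi_{g'}\|=\big\|\Xi_{g'}\{\exp(R_g-R_{g'})-1\}\big\|\le\exp(Cn\rho^{1+1/b})-1 .
\]
Convolution with a probability distribution is a contraction on all of $\ell^1(\Z^\Sigma)$. The $\ell^1$ distance between the mass functions of $X_g+P$ and $X_{g'}+P$ is therefore at most
\[
2\|\tilde\phi_P-\phi_P\|_1+\|\Xi_g-\Xi_{g'}\|\,\|\tilde\phi_P\|_1 .
\]
By \eqref{eq:approx} and \eqref{eq:small}, this is at most $C/\log n$.
\end{proof}

\section{Reducing an Arbitrary Survey to Independent Labels}\label{sec:sim}

Number the nodes of $g$ by a uniformly random bijection $\beta:V(g)\to\{1,\dots,n\}$, and call $\beta(v)$ the \emph{name} of $v$. The \emph{history} of a node after round $s$ consists of its attribute and its traits and answers so far. Let $\theta_s$ list the histories by node, and let $\eta_s=\theta_s\circ\beta^{-1}$ list them by name. The researcher observes $\eta_T$. We condition throughout on the researcher's own randomization.

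\begin{lemma}\label{lem:sim}
There is $c\in(0,c_0)$ such that, for large $n$ and $K\le n^c$, there is a distribution $\pi$ on at most $(n/2)^{c_0}$ labels with the following property. For every $T$-round survey with $K$ traits and every $g$ with $n$ nodes, we can couple $(\beta,\theta_T,\eta_T)$ with independent $\pi$-labels on $g$ so that, outside an event of probability at most $C/\log n$,
\begin{enumerate}
\item[(a)] $\eta_T$ is a function of $H(g)$ and of independent auxiliary randomness, and the function does not depend on $g$;
\item[(b)] nodes with isomorphic labeled $T$-views have the same history.
\end{enumerate}
Moreover, given the labels, $\theta_T$ and $\eta_T$, the bijection $\beta$ is uniform subject to $\eta_T\circ\beta=\theta_T$.
\end{lemma}

\begin{proof}
If $\beta'$ is any bijection with $\eta_s\circ\beta'=\theta_s$, induction over the rounds shows that the survey run with $\beta'$ produces the same $\theta_s$ and $\eta_s$. So, given $(\theta_s,\eta_s)$, the bijection $\beta$ is uniform among these $\beta'$. We can therefore generate the survey by listing the attributes in uniformly random order to form $\eta_0$, and then repeating three steps.
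\begin{enumerate}
\item From $\eta_s$, compute how many names with each history receive each trait in round $s+1$. Call these numbers the \emph{quotas}.
\item Independently within each class of nodes with the same history, assign traits uniformly at random subject to the quotas. This determines $\theta_{s+1}$.
\item For each history and new trait, distribute the new answers of the corresponding nodes uniformly at random among the corresponding names. This determines $\eta_{s+1}$.
\end{enumerate}
At the end, draw $\beta$ uniformly subject to $\eta_T\circ\beta=\theta_T$.

We use the labels to carry out step (2). There are at most $N_0=|\X|(K+1)^{(D+1)T}$ histories. Set $\delta=1/(N_0K^2\log^2n)$ and $\Lambda=\lceil2\delta^{-1}\log n\rceil$. A label has $T$ independent coordinates. Each is the minimum of $\Lambda+1$ and a geometric variable on $\{1,2,\dots\}$ with success probability $\delta$. There are $(\Lambda+1)^T\le(K\log n)^C$ labels, which is at most $(n/2)^{c_0}$ for large $n$ if $c$ is small.

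In round $s+1$, coordinate $s+1$ divides each class into cells. Take the cells in the order $1,\dots,\Lambda$, and give each whole cell the trait with the largest unfilled quota. The round \emph{fails} if a quota is exceeded or if some node has coordinate $\Lambda+1$. If it does not fail, every quota is filled exactly. The rule uses only the cell sizes, and given these sizes the cells form independent uniform partitions of the classes. The resulting assignment thus has the distribution required in step (2). If the round fails, we carry out step (2) with fresh randomness.

Suppose that $r\ge1$ nodes of a class are still unassigned. The largest unfilled quota is at least $u=\lceil r/K\rceil$, and the size $Y$ of the next cell is Binomial$(r,\delta)$. Hence
\[
\mathbb P(Y>u)\le\frac{E\{Y(Y-1)\}}{u(u+1)}\le K^2\delta^2 .
\]
A round therefore fails with probability at most $N_0\Lambda K^2\delta^2+n(1-\delta)^\Lambda\le C/\log n$.

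Suppose that no round fails. We show by induction that $\theta_s(v)$ is a function of the labeled $s$-view of $v$, and that this function and $\eta_s$ can be computed from $H(g)$ and the auxiliary randomness. This is clear for $s=0$. Given the claim for $s<T$, the cell sizes can be read from $H(g)$, so the assignment of cells to traits can be computed. The new trait of a node is then a known function of its labeled $s$-view, and its answers are a known function of its labeled $(s+1)$-view. Step (3) needs only the number of nodes with each new history, which $H(g)$ provides. This proves (a) and (b).
\end{proof}

\section{Necessity of the Profile Conditions (Theorems~\ref{thm:random} and~\ref{thm:main})}\label{sec:nec}

Proposition~\ref{prop:key} requires equal profiles. A few outsiders make nearly equal profiles equal.

\begin{lemma}\label{lem:pad}
Let $p$ be $\nu$ or $\mu_{2T}$, and write $\bar p(g)=|g|\,p(g)$. For any $g,g'$ there are networks $h,h'$ with $|h|+|h'|\le C\|\bar p(g)-\bar p(g')\|$ such that $g\sqcup h$ and $g'\sqcup h'$ have the same size and the same profile.
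\end{lemma}

\begin{proof}
The integer vector $\bar p$ is additive over disjoint unions. Its values generate a subgroup of a finite-dimensional integer lattice, and this subgroup has a finite basis. Write the basis vectors as $\bar p(f_j)-\bar p(f_j')$ for fixed, possibly empty, networks $f_j,f_j'$. Then
\[
\bar p(g)-\bar p(g')=\sum_jm_j\{\bar p(f_j)-\bar p(f_j')\}
\]
for integers $m_j$ with $\sum_j|m_j|\le C\|\bar p(g)-\bar p(g')\|$. Exchanging $f_j$ and $f_j'$ if necessary, assume $m_j\ge0$. Let $h$ contain $m_j$ copies of each $f_j'$, and let $h'$ contain $m_j$ copies of each $f_j$. Then $\bar p(g\sqcup h)=\bar p(g'\sqcup h')$, and $\bar p$ determines the size.
\end{proof}

\begin{proof}[Proof that (1) implies (2) in Theorem~\ref{thm:main}]
Take $c$ from Lemma~\ref{lem:sim}. If (2) fails, there are $\epsilon>0$ and sequences $g_m,g_m'\in\M$ as in Definition~\ref{def:det} with $|S(g_m)-S(g_m')|>2\epsilon$. By Lemma~\ref{lem:pad}, adding $o(|g_m|)$ outsiders to each gives networks $g$ and $g'$ with a common size $n$ and the same profile.

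Add $\N$ to each, and then add isolated nodes with a fixed attribute until the size is $n'=n+\lceil n/\sqrt{\log n}\,\rceil$. Since $E|\N|\le Cn/\log n$, there is room for $\N$ with probability tending to one; when there is not, omit it. Call the resulting random networks $\tilde g$ and $\tilde g'$. They consist of $g_m$ and $g_m'$, respectively, and $o(|g_m|)$ outsiders.

Apply Lemma~\ref{lem:sim} with population size $n'$. Its distribution $\pi$ has at most $(n'/2)^{c_0}\le n^{c_0}$ labels. The vector $H(g\sqcup\N)$ determines how many isolated nodes are added. Outside an event of vanishing probability, $H(\tilde g)$ and $H(\tilde g')$ are thus obtained from $H(g\sqcup\N)$ and $H(g'\sqcup\N)$ by the same random transformation. By Proposition~\ref{prop:key}, their total variation distance tends to zero. By Lemma~\ref{lem:sim}(a), the same is true of the data that any survey collects from randomly numbered copies of $\tilde g$ and $\tilde g'$.

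Suppose that $\hat S$ is consistent. Apply Definition~\ref{def:cons} to the least favorable outsiders and numbering for each $m$. With probability tending to one, $\hat S$ is then within $\epsilon$ of $S(g_m)$ on $\tilde g$, and within $\epsilon$ of $S(g_m')$ on $\tilde g'$. These two events are disjoint, which contradicts the vanishing total variation distance.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:random}]
Repeat the argument with $p=\nu$, $T=1$, any $c\in(0,c_0)$ and $\pi$ uniform on $K_{n'}$ labels, using case (ii) of Proposition~\ref{prop:key}. Lemma~\ref{lem:sim} is not needed. On a randomly numbered network, the data are the labeled $1$-views in uniformly random order, and they can be generated from $H$.
\end{proof}

\section{Proofs for the Taxonomy (Theorem~\ref{thm:node} and Corollaries~\ref{cor:gap}--\ref{cor:many})}\label{sec:tax}

\begin{proof}[Proof of Theorem~\ref{thm:node}]
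In the survey of Section~\ref{sec:design}, the walks from $i$ determine $B_T(g,i)$ whenever the labels in this view are distinct. This fails with probability at most $C/k$, which proves sufficiency.

For necessity, suppose that connected networks $f$ and $f'$ have nodes $u$ and $u'$ with isomorphic $T$-views and $|S_u(f)-S_{u'}(f')|>2\epsilon$. Let $g$ consist of $m=\lfloor n/(|f|+|f'|)\rfloor$ copies of each, together with isolated nodes, and use the coupling of Lemma~\ref{lem:sim}. The labeled $T$-views of the copies of $u$ and of $u'$ are two independent samples of size $m$ from one distribution on $M=O(n^{c_0b})=o(n)$ types. The expected $\ell^1$ distance between their vectors of counts is at most $(2mM)^{1/2}=o(n)$.

By Lemma~\ref{lem:sim}(b), we can therefore form, in expectation, $m-o(n)$ disjoint pairs, each made of a copy of $u$ and a copy of $u'$ with the same history. Given the labels, $\theta_T$ and $\eta_T$, the names of the two nodes in a pair have the same distribution, and so do their estimates. Their probabilities of an error larger than $\epsilon$ add up to at least one. The expected number of errors is at least $m-o(n)$, so the same holds for some fixed numbering of $g$.
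\end{proof}

For the examples after Theorem~\ref{thm:node}, note that the clustering of $i$ is a function of $B_2(g,i)$, while a node of a triangle and the center of a path with two links have the same $1$-view. Diffusion centrality with horizon $s$ is a function of $B_s(g,i)$. The centers of paths with $2T$ and $2T+2$ links have the same $T$-view, but the second starts more walks of every length above $T$. Finally, the endpoints of all paths with at least $T$ links have the same $T$-view, and their eigenvector centralities are positive and tend to zero with the length.

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The dichotomy follows from Theorem~\ref{thm:main}, because $c\log_2n$ overlapping traits generate at most $n^c$ mutually exclusive ones. The last claim is the standard coin-weighing argument. Put each node in each of $L$ traits independently with probability $1/2$. Two different sets of neighbors give the same $L$ answers with probability at most $2^{-L}$, and there are at most $(n+1)^{2D}$ pairs of such sets. If $L>2D\log_2(n+1)$, some choice of traits separates every pair.
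\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tax}]
In the examples below, all nodes have the same attribute.

For part 1, each statistic is linear in $\nu$. For instance, the average local clustering coefficient is $n^{-1}\sum_{i:\,d_i\ge2}\sum_jg_{ij}c_{ij}/\{d_i(d_i-1)\}$.

For part 2, every clique containing $u$ lies in $B_2(g,u)$, so the count is linear in $\mu_2$. The $4\times4$ rook's graph and the Shrikhande graph both have $16$ nodes and degree $6$, and in both every two nodes have exactly two shared partners. Disjoint unions of their copies thus have the same $\nu$. The first graph has eight cliques of size four and the second has none.

For part 3, a cycle of length at most $4T$ through $u$ lies in $B_{2T}(g,u)$. A walk of length at most $4T$ lies in the $2T$-view of a middle node. Both statistics are therefore linear in $\mu_{2T}$ when $s\le4T$. They are linear in $\nu$ when $s\le4$. Indeed, the numbers of triangles and four-cycles are $\frac16\sum_{i,j}g_{ij}c_{ij}$ and $\frac14\sum_{i\ne j}\binom{c_{ij}}2$, and the numbers of walks of lengths one to four are $\sum_id_i$, $\sum_id_i^2$, $\sum_{i,j}d_ig_{ij}d_j$ and $\sum_{i,j}d_ic_{ij}d_j$.

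Now let $s>4T$. In any cycle of length above $4T$, every $2T$-view is a path with $4T$ links rooted at its center. A union of $s$-cycles and one long cycle of the same total size thus have the same $\mu_{2T}$. This proves the claim about cycles, and also part 4.

For diffusion centrality, compare $m$ paths with $4T$ nodes and $m$ paths with $4T+2$ nodes against $2m$ paths with $4T+1$ nodes. No node in these paths is within distance $2T-1$ of both ends, so the two networks have the same $\mu_{2T}$. A path with $v$ nodes has $\sum(v-\mathrm{range})_+$ walks of length $r$. Here the sum is over sequences of $r$ steps $\pm1$, and the range is the distance between the extreme positions visited. The first network therefore has $m$ more walks than the second for each sequence with range $4T+1$, and equally many for every other sequence. Sequences with that range exist for $r=4T+1$, so the average diffusion centralities differ by a positive constant.
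\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
Given $(g_r,O_r,Z_r)$, the two estimates are independent, with mean $\cl(g_r)$ and bounded variance, by Theorem~\ref{thm:cl}. Hence $\mathrm{cov}(\widehat\cl,\widehat\cl{}')=\mathrm{var}\{\cl(g)\}$, and $\widehat\cl$ has the same covariances with $O$ and $Z$ as $\cl(g)$ does. The law of large numbers completes the proof.
\end{proof}

\end{document}
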